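# Short proofs for the growth rates of polyregular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk proved that a polyregular function has output size $O(n^k)$ exactly when some MSO interpretation of dimension $k$ defines it, and that the least such $k$ is computable. We derive this theorem from a single pumping lemma, without factorization forests, Ramsey's theorem or the theory of ambiguous automata. We also give a short counting proof of his companion theorem, that no fixed number of pebbles suffices for all polyregular functions of quadratic growth. The only outside result used in either proof is the equivalence of MSO and finite automata.

## 1 Introduction

A polyregular function transforms strings into strings using finitely many pointers into its input. A typical example lists the prefixes of the input:

$$1234 \;\mapsto\; 1\;12\;123\;1234.$$

Two descriptions of these functions will concern us. An MSO interpretation names each output position by a tuple of input positions, and uses formulas to label and order the tuples. A pebble transducer does the same, but it must treat the tuple as a stack when passing from one output position to the next. The two models define the same functions [1, 3]. This gives three ways to measure a polyregular function:

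- **Growth rate.** How long can the output be on inputs of length at most $n$?
- **Dimension.** How long must the tuples of an interpretation be?
- **Pebbles.** How high must the stack of a transducer be?

The easy implications are

$$k\text{ pebbles}\;\Longrightarrow\;\text{dimension }k\;\Longrightarrow\;\text{growth rate }O(n^k).$$

Bojańczyk [2] determined which of them can be reversed. We reprove both of his answers in full.

- In Section 2, we show that the second implication can be reversed, effectively. The key observation is that, within a fixed type of tuples, a variable that can take *two* values while the others stay put can already be pumped. Any other variable can simply be deleted.
- In Section 3, we show that the first implication cannot be reversed: functions of dimension two need arbitrarily many pebbles. We repeat one counting argument for each pebble, each time on a different input. The conclusions can be combined because they are regular properties, and the inputs are chosen so that these properties cannot tell them apart.

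**Earlier proofs of the first result.** The proof in [2] eliminates quantifiers using the Factorization Forest Theorem, and then analyses dependencies between nodes of a forest. Nguyễn and Parys [7] refine this method. Gallot, Lhote and Nguyễn [5] replace it by the structure theory of polynomially ambiguous automata, which builds on work of Weber and Seidl [10]. The strings that we pump follow the pattern familiar from that theory.

The simplest earlier proof that we know, and the closest to ours, is due to Rabinovich [8]. Our outline is his: split a formula into types, and then either pump all variables or remove one. He pumps idempotents, so a variable that cannot be pumped is only shown to have boundedly many values. His argument therefore has three further steps:

1. Ramsey's theorem, to obtain the bound [8, Lemma 4.2];
2. definable bounded-to-one maps, with their compositions and unions [8, Proposition 4.8 and Lemma 4.9];
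3. a lexicographic numbering of the fibres of such a map, to recover an interpretation [8, Proposition 3.3].

Our pumping lemma needs no idempotents and gives the bound one, so all three steps disappear. The papers [5, 7, 8] also prove generalizations, to trees, finer size bounds and countable orders respectively, which we do not address.

**Earlier proofs of the second result.** In [2], the lower bound is proved over an infinite alphabet of atoms, and then moved to finite alphabets by a long deatomization argument. Kiefer, Nguyễn and Pradic [6] give an elementary proof, by counting and pumping, that two pebbles are not enough. For an arbitrary number of pebbles, they pass to compositions of macro tree transducers and invoke the bridge theorem of Engelfriet and Maneth [4]. Our hard function is a variant of the alternating square from [2], but our argument uses neither atoms nor tree transducers. It does not yield the by-products of those methods, namely exact pebble counts for the examples [2] and a separation of output languages [6].

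## 2 Growth rate equals dimension

We first state the theorem. We then sort tuples of positions into finitely many types, and finally prove the theorem by removing one variable at a time.

### 2.1 Interpretations

We regard a string as a structure whose elements are its positions, with the order relation and one unary predicate for each letter. We use the theorem of Büchi, Elgot and Trakhtenbrot, see [9]: *a language of finite strings is definable in monadic second-order logic (MSO) if and only if it is regular, and both translations are effective.* In particular, one can decide whether an MSO sentence is true in some string.

The following is the string-to-string case of the definition in [2].

**Definition 2.1.** An *MSO interpretation* has a finite set of *components*. Each component $q$ has a *dimension* $d\ge 0$ and an MSO *universe formula* $\varphi_q(x_1,\dots,x_d)$, whose free variables range over positions. On input $w\in\Sigma^*$, the output positions are the pairs $(q,\bar x)$ with $w\models\varphi_q(\bar x)$. Their labels are given by one MSO formula for each component and output letter. Their order is given by one MSO formula for each pair of components. These formulas must describe a string for every input.

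The *dimension* of an interpretation is the largest dimension of a component, or $0$ if there are no components. A function $f$ is *polyregular* if some interpretation defines it. Its *growth rate* is

$$n\mapsto\max\{|f(w)| : |w|\le n\}.$$

**Theorem 2.2** (Bojańczyk). *Given a polyregular function $f$, one can compute a number $k\ge 0$ such that $f$ has growth rate $\Theta(n^k)$, together with an MSO interpretation of dimension $k$ that defines $f$.*

We read $\Theta(n^0)$ as "bounded", so as to include the function whose output is always empty. An interpretation of dimension $d$ has $O(n^d)$ output positions. Hence the theorem implies that, for every $d$, a polyregular function has growth rate $O(n^d)$ if and only if it has an interpretation of dimension at most $d$.

### 2.2 Types

Let $h:\Sigma^*\to M$ be a homomorphism into a finite monoid. Positions $x_1<\dots<x_d$ cut a string into

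$$u_0\,a_1\,u_1\cdots a_d\,u_d,$$

where $a_i$ is the letter at $x_i$. We call the possibly empty strings $u_i$ the *gaps*. The *type* of the tuple is

$$\big(h(u_0),\,a_1,\,h(u_1),\,\dots,\,a_d,\,h(u_d)\big).$$

For fixed $h$ and $d$ there are finitely many types. Since the languages $h^{-1}(m)$ are regular, having a given type $\tau$ is expressed by an MSO formula, which we write $\tau(\bar x)$. The next lemma is standard.

**Lemma 2.3.** *For every MSO formula $\varphi(x_1,\dots,x_d)$, one can compute a homomorphism $h$ and a set of types such that an increasing tuple satisfies $\varphi$ if and only if its type is in the set.*

*Proof.* Represent an increasing tuple by underlining its positions. The underlined strings that represent tuples satisfying $\varphi$ form an MSO definable language, so some deterministic automaton recognizes them. Let $h(u)$ be the transformation of states induced by $u$ with nothing underlined. The type of a tuple then determines the state in which the automaton ends. Keep the types for which this state is accepting. ∎

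### 2.3 Proof of Theorem 2.2

Call the variable $x_i$ *redundant* in a type $\tau$ if no string contains two distinct tuples of type $\tau$ that differ only in coordinate $i$. This is decidable, since it says that a certain MSO sentence is false in all strings.

**Example.** In the formula $x_1<x_2\le x_1+2$, neither variable determines the other, although only linearly many pairs are selected. Now take $h(u)=\min(|u|,2)$. The type of a selected pair fixes the distance $x_2-x_1$, so both variables are redundant in that type. We may delete either one, but in general not both. For this reason, the proof deletes one variable and then computes types afresh.

**Lemma 2.4** (Pumping lemma). *Let $\tau$ be a type with $d\ge1$ variables, none of them redundant. Then there are strings $w_1,w_2,\dots$ such that $w_n$ has length $O(n)$ and contains at least $n^d$ tuples of type $\tau$.*

*Proof.* Write $\tau=(m_0,a_1,m_1,\dots,a_d,m_d)$. For each $i$, take a string with two tuples of type $\tau$ that differ only in coordinate $i$. Consider the factor strictly between their common coordinates $i-1$ and $i+1$, extending it to the end of the string on a side where that coordinate does not exist. This factor has the form

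$$s\;a_i\;v_i\;a_i\;t,$$

where the displayed letters $a_i$ are at the two values of coordinate $i$. Since both tuples have type $\tau$, we have $h(s)=h(sa_iv_i)=m_{i-1}$ and $h(v_ia_it)=h(t)=m_i$. Therefore

$$m_{i-1}\,h(a_iv_i)=m_{i-1}\qquad\text{and}\qquad h(v_ia_i)\,m_i=m_i. \tag{1}$$

Let $u_0,\dots,u_d$ be the gaps of some tuple of type $\tau$, and define

$$w_n=u_0\,B_1\,u_1\cdots B_d\,u_d,\qquad\text{where } B_i=(a_iv_i)^n a_i.$$

For any $p_1,\dots,p_d\in\{0,\dots,n\}$, place $x_i$ on the underlined letter in

$$B_i=(a_iv_i)^{p_i}\;\underline{a_i}\;(v_ia_i)^{n-p_i}.$$

The $i$-th gap of the resulting tuple is

$$(v_ia_i)^{n-p_i}\;u_i\;(a_{i+1}v_{i+1})^{p_{i+1}},$$

with the left factor absent for $i=0$ and the right factor absent for $i=d$. By (1), its image under $h$ is $m_i$. So all $(n+1)^d$ of these tuples have type $\tau$. ∎

*Proof of Theorem 2.2.* We use induction on the dimension $d$ of the given interpretation. If $d=0$, the output length is bounded, and we return the interpretation with $k=0$.

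Let $d\ge1$. Splitting a component into finitely many MSO definable parts does not change the function. Split each component of dimension $d$ according to the order and equalities among its variables. In each part, identify the equal variables and list the remaining ones in increasing order. Then split the components that still have dimension $d$ using Lemma 2.3. The universe formula of every component of dimension $d$ is now a single type, for a homomorphism that may depend on the component. We can decide which of the following two cases holds.

- **One of these types has no redundant variable.** By Lemma 2.4, the growth rate is $\Omega(n^d)$. It is also $O(n^d)$, so we return the current interpretation with $k=d$.

- **Each of these types has a redundant variable.** In each component of dimension $d$, with type $\tau$, choose one redundant variable $x_i$ and replace the universe formula by $\exists x_i\,\tau(\bar x)$. By redundancy, forgetting coordinate $i$ is a bijection from the old tuples of the component to the new ones. Carry the labels and the order along this bijection: a label formula $\psi(\bar x)$ becomes $\exists x_i\,(\tau(\bar x)\wedge\psi(\bar x))$, and the order formulas are treated likewise in each of their two arguments. The new interpretation defines $f$ and has dimension less than $d$, so the induction hypothesis applies. ∎

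## 3 Growth rate does not bound the number of pebbles

We now show that Theorem 2.2 has no analogue for pebbles. This section uses only the definitions from Section 2.1.

**Pebble transducers.** As in [2], we treat a pebble transducer as a special interpretation. Components are called *states*. An output position $(q,\bar x)$ is called a *configuration*, its tuple $\bar x$ is its *stack*, and the entries of the stack are *pebbles*. The *run* on an input is the list of all its configurations, in the order of the output.

**Definition 3.1.** A *$k$-pebble transducer* is an MSO interpretation of dimension at most $k$ with the following property. For any two consecutive configurations of a run, either one stack is a prefix of the other, or the stacks have the same length and differ only in their last entry.

We also allow a blank output letter, which is erased at the end, so that each configuration outputs at most one letter. This can only strengthen a lower bound.

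**Theorem 3.2** (Bojańczyk). *For every $k$, some polyregular function of quadratic growth rate is not computed by any $k$-pebble transducer.*

Fix $k$. In Section 3.1, we define a function that squares the branching at every level of a forest. In Section 3.2, we show that one pebble can only multiply the length of a piece of the run by a linear factor, and we find a family of inputs that are indistinguishable for our purposes. In Section 3.3, we conclude that every level of the forest costs another pebble.

### 3.1 Squaring every level

The input and output alphabets are both $\{0,\dots,k\}$. For positive integers $n_0,\dots,n_k$, define strings

$$T_{-1}=\varepsilon,\qquad T_j=(j\,T_{j-1})^{n_j}\quad\text{for } j=0,\dots,k,$$

and write $T(n_0,\dots,n_k)$ for $T_k$. This string lists the nodes of a balanced forest in preorder, each labelled by its height. For example, when $k=1$ we have $T(2,3)=100\,100\,100$.

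**Lemma 3.3.** *There is a polyregular function $f$ of growth rate $n^2$ such that, for all positive $n_0,\dots,n_k$,*

$$f\big(T(n_0,\dots,n_k)\big)=T(n_0^2,\dots,n_k^2).$$

*Proof.* On an arbitrary input $w$, the output positions are the pairs $(x,y)$ of input positions with equal labels. Each pair inherits that label. There are at most $|w|^2$ such pairs, with equality for $w\in0^*$.

Let $c_j(x)$ be the number of positions $z\le x$ whose label is at least $j$. Sort the pairs lexicographically by the key

$$\big(c_k(x),\,c_k(y),\;\dots,\;c_0(x),\,c_0(y)\big).$$

Since $c_0(x)=x$, this is a linear order. It is definable, because $c_j(x)<c_j(x')$ holds exactly when some position $z$ with $x<z\le x'$ has label at least $j$. We have thus defined a polyregular function $f$ of growth rate $n^2$.

Now let the input be $T(n_0,\dots,n_k)$, and define $T'_j$ like $T_j$ but with squared parameters. We show by induction on $j$ that, for any two occurrences $U,V$ of $T_j$ in the input, the equally labelled pairs from $U\times V$ spell $T'_j$ when sorted. The case $j=k$ is the lemma, and the case $j=-1$ is trivial.

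Let $j\ge0$. The counters $c_{j+1},\dots,c_k$ are constant on $U$ and on $V$, so the pairs are sorted first by $(c_j(x),c_j(y))$. This divides them into $n_j^2$ consecutive groups, one for each choice of a factor $j\,T_{j-1}$ in $U$ and a factor $j\,T_{j-1}$ in $V$. Each group has one pair labelled $j$, formed by the first positions of the two factors. This pair comes first in its group, because all counters are nondecreasing. By induction, the rest of the group spells $T'_{j-1}$. Altogether we get $(j\,T'_{j-1})^{n_j^2}=T'_j$. ∎

### 3.2 Segments of a run

Fix a $k$-pebble transducer with $N\ge1$ states. To *truncate* a stack to $\ell$ pebbles is to keep its first $\ell$ entries, or all of them if there are fewer. For $j\in\{0,\dots,k\}$, a *$j$-segment* is an interval of a run in which all stacks have the same truncation to $k-j$ pebbles. Thus a $0$-segment has a constant stack, and hence at most $N$ configurations. The whole run is a $k$-segment.

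**Lemma 3.4.** *Let $j<k$. On a nonempty input $w$, every $(j+1)$-segment can be partitioned into at most $3N|w|$ many $j$-segments.*

*Proof.* Let $\ell=k-j$, and call a configuration *low* if it has at most $\ell$ pebbles. In a $(j+1)$-segment, the truncation to $\ell-1$ pebbles is fixed. A low configuration in it is therefore determined by its state and at most one further position, so there are at most $N|w|$ of them.

If two consecutive configurations are both not low, then by Definition 3.1 they agree on their first $\ell$ pebbles. So the maximal subintervals without low configurations are $j$-segments. Each low configuration on its own is also a $j$-segment. This gives at most $2N|w|+1\le 3N|w|$ pieces. ∎

Call an input *$j$-sparse* if no $j$-segment of its run outputs the letter $j$ more than $N$ times.

**Lemma 3.5.** *There is an integer $\omega\ge1$ with the following property. Call $T(n_0,\dots,n_k)$ standard if all $n_i$ are positive multiples of $\omega$. Then, for each $j\in\{0,\dots,k\}$, if one standard input is $j$-sparse, all of them are.*

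*Proof.* An input fails to be $j$-sparse exactly when its run has configurations $\gamma_0<\dots<\gamma_N$, each with output $j$, such that all configurations from $\gamma_0$ to $\gamma_N$ have the same truncation to $k-j$ pebbles. This can be said in MSO, because a configuration consists of a state and at most $k$ positions, and the order and labels of configurations are given by MSO formulas. Hence the $j$-sparse inputs form a regular language.

Take a homomorphism $h$ into a finite monoid $M$ such that $h(w)$ determines membership of $w$ in all $k+1$ of these languages. Let $\omega=|M|!$, so that $m^{\omega}=m^{2\omega}$ for every $m\in M$. For a standard input,

$$h(T_i)=\big(h(i)\,h(T_{i-1})\big)^{\omega}\qquad\text{for } i=0,\dots,k.$$

By induction on $i$, this value does not depend on the parameters. So all standard inputs have the same image under $h$. ∎

### 3.3 Proof of Theorem 3.2

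Suppose that a $k$-pebble transducer with $N$ states computes the function $f$ from Lemma 3.3, and take $\omega$ from Lemma 3.5. We show by induction on $j\in\{0,\dots,k\}$ that all standard inputs are $j$-sparse. This holds for $j=0$, since a $0$-segment has at most $N$ configurations.

Assume that it holds for some $j<k$. Let $w$ be the standard input in which $n_j$ is a large multiple $n$ of $\omega$, and every other parameter equals $\omega$. Then $|w|\le Cn$ for a constant $C$ that does not depend on $n$. By Lemma 3.4 and the induction hypothesis, a $(j+1)$-segment of the run on $w$ outputs the letter $j$ at most

$$3N|w|\cdot N\;\le\;3N^2Cn$$

times.

On the other hand, by Lemma 3.3, any two occurrences of the letter $j+1$ in $f(w)$ have at least $n^2$ occurrences of the letter $j$ between them. If we choose $n>3N^2C$, then no $(j+1)$-segment can output the letter $j+1$ twice. This particular $w$ is therefore $(j+1)$-sparse. By Lemma 3.5, so is every standard input, which completes the induction.

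The whole run is a $k$-segment. It follows that on every standard input, the output contains at most $N$ occurrences of the letter $k$. But it contains $n_k^2$ of them, and $n_k$ can be arbitrarily large. This contradiction proves the theorem. ∎
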